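\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short construction of two-bubbles]{A short construction of two-bubble solutions for the energy critical biharmonic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casteras, Holopainen and Monsaingeon showed that for $N\ge13$ the focusing energy critical biharmonic Schr\"odinger equation has a radial solution which splits, as $t\to-\infty$, into two ground states with orthogonal phases and scales $1$ and $\tilde C|t|^{-2/(N-12)}$. We give a short self-contained proof. In the variable $\log|x|$ the bubbles are two distant solitons on a line, and the virial estimate at the heart of the original argument reduces to a computation of the momentum to the left of a fixed cut-off. No special weight and no profile decomposition are needed.
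\end{abstract}

\maketitle

\section{Introduction}

We consider radial solutions of the fourth order Schr\"odinger equation
\begin{equation}\label{eq}
i\partial_tu-\Delta^2u+|u|^{\frac8{N-4}}u=0\quad\text{in }\R^N.
\end{equation}
Dispersion of order four appears in models of intense laser beams \cite{KS,FIP}. The Cauchy theory for \eqref{eq} is due to Pausader \cite{P1}. The flow conserves the energy
\[
E(u)=\frac12\int_{\R^N}|\Delta u|^2dx-\frac{N-4}{2N}\int_{\R^N}|u|^{\frac{2N}{N-4}}dx,
\]
which is invariant under the scaling $v_\lambda(x)=\lambda^{-\frac{N-4}2}v(x/\lambda)$. The ground state
\[
W(x)=\big(N(N-4)(N^2-4)\big)^{\frac{N-4}8}(1+|x|^2)^{-\frac{N-4}2}
\]
is a stationary solution, and the functions $e^{i\theta}W_\lambda$ are called bubbles. Below the energy of $W$, radial $H^2$ solutions scatter if $\|\Delta u(0)\|_{L^2}<\|\Delta W\|_{L^2}$ \cite{P2,MXZ} and blow up if the opposite inequality holds \cite{BL}.

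Our purpose is to give a simpler proof of the following theorem of Casteras, Holopainen and Monsaingeon \cite{CHM}, which concerns the energy level $2E(W)$.

\begin{thm}\label{main}
Let $N\ge13$ and
\begin{equation}\label{Ctilde}
\tilde C=\bigg(\frac{4\|W\|_{L^2}^2}{(N-12)\,W(0)\int_{\R^N}W^{\frac{N+4}{N-4}}dx}\bigg)^{\frac2{N-12}}.
\end{equation}
There exist $T_0\in\R$ and a radial solution $u\in C((-\infty,T_0];H^2(\R^N))$ of \eqref{eq} such that
\[
\lim_{t\to-\infty}\big\|u(t)-\big(-iW+W_{\tilde C|t|^{-2/(N-12)}}\big)\big\|_{\dot H^2}=0.
\]
\end{thm}

The factor $W(0)$ is missing from the formula for $\tilde C$ in \cite{CHM}, where the large bubble is replaced by $1$ near the origin. By scaling, the theorem and \eqref{Ctilde} remain valid with any $W_\mu$ in place of $W$. Choosing $\mu$ so that $W_\mu(0)=1$ gives exactly the formula printed there.

The proof in \cite{CHM} adapts Jendrej's construction for the second order equation \cite{J1}; see \cite{J2} for wave equations. The method has since been extended to the Hartree equation \cite{JLX1} and to the Schr\"odinger equation in dimension six \cite{JLX2}, and towers with more bubbles are known for wave maps and Schr\"odinger maps \cite{HK,Y}. We keep the plan of \cite{J1,CHM}. One solves the equation from a state close to two bubbles and passes to a limit, as in \cite{Me}. The remainder is controlled by the energy, the phase by a virial correction that originates in \cite{RS}, and the unstable modes by the topological argument of \cite{CMM}. The simplifications are the following.

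\begin{enumerate}
\item We work in the variable $s=\log|x|$. There $\Delta^2$ has constant coefficients, the energy space is $H^2(\R)$, and the bubbles are translates of one exponentially decaying profile. All interaction errors follow from one pointwise bound, and all eight modulation equations from one identity.
\item In this variable the virial is the momentum, and one cut-off, independent of time, localizes both the momentum and the energy. This removes the piecewise defined weight of \cite{CHM} with its differential inequalities, the moving virial operators, the fourth order virial identity of \cite{BL}, and the separate interior and exterior coercivity estimates.
\item Errors are measured by the ratio of the two scales instead of by time. The rate $\tilde C|t|^{-2/(N-12)}$ is read off at the very end, and no shooting in the scale is required.
\item The approximating solutions have bounded mass, so an elementary uniqueness argument replaces the nonlinear profile decomposition.
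\end{enumerate}

These tools are classical in other contexts. The Emden--Fowler variable $s$ is used for elliptic bubble towers in \cite{DDM} and for the stationary biharmonic equation in \cite{FK}. Localized momenta and partitions of unity are standard for multi-solitons \cite{MM}. Lemma \ref{eigen} is a variant of the variational argument in \cite{DM}. The only results we use without proof are the local Cauchy theory and the first two eigenvalues at $W$, both stated in Section 2.

Let us outline the argument. Write $u$ as two bubbles plus a remainder $g$. Let $\lambda$ be the ratio of their scales, let $\frac\pi2+\theta$ be the difference of their phases, and put $k=\frac{N-4}2$. Section 3 shows that $\dot\lambda$ is of order $\lambda^{k-3}$. Section 4 shows that, at the energy level $2E(W)$,
\[
\kappa\lambda^k\theta+c\|g\|^2\le o(\lambda^{k+1})
\]
with $\kappa,c>0$. It then suffices to bound $\lambda^k\theta$ from below. In Section 5 we prove that this quantity is almost nondecreasing once a small multiple of the localized momentum is added to it.

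\section{Preliminaries}

From now on $N\ge13$, all functions on $\R^N$ are radial, and
\[
k=\frac{N-4}2>4,\qquad p=1+\frac4k\in(1,2),\qquad f(a)=|a|^{p-1}a,\qquad F(a)=\frac{|a|^{p+1}}{p+1}.
\]
We view $\mathbb C$ as a Euclidean plane with $a\cdot b=\operatorname{Re}(\bar ab)$, so that $f'(a)$ is a symmetric real linear map. The brackets $\la\cdot,\cdot\ra$ denote the corresponding real $L^2$ pairing. Implicit constants depend only on $N$.

\subsection*{The Cauchy problem}
Let $\varrho=\frac{2(N+4)}{N-4}$ and $q=\frac{2(N+4)}N$. A solution of \eqref{eq} is a function in $C_t\dot H^2$ which belongs to $L^\varrho_{t,x}$ on compact time intervals and satisfies Duhamel's formula. We use the following results of \cite{P1}; see also \cite[Section 1]{MXZ}.

Every $u_0\in\dot H^2$ generates a unique maximal solution. It conserves $E$, and on each compact subinterval $I$ of its lifespan it depends continuously on $u_0$ in $C(I;\dot H^2)$. If $u_0\in H^2$, the solution is continuous in $H^2$ and conserves the $L^2$ norm. Set
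\[
\|v\|_I=\|\nabla v\|_{L^\varrho(I;L^{2N(N+4)/(N^2-2N+8)})}.
\]
Then $\|e^{-it\Delta^2}u_0\|_\R\lesssim\|\Delta u_0\|_{L^2}$. There is $\eta_0>0$ such that, if $u_0\in H^2$, $0\in I$ and $\|e^{-it\Delta^2}u_0\|_I\le\eta_0$, the solution exists on $I$ and $\|u\|_{L^\varrho(I\times\R^N)}\lesssim1$. Finally, the Duhamel operator maps $L^{q'}_{t,x}$ to $L^q_{t,x}$.

We record two consequences.
\begin{itemize}
\item[(P1)] There is $\eta>0$ with the following property. For each compact $K\subset\dot H^2$ there is $\tau>0$ such that all $H^2$ data within $\dot H^2$-distance $\eta$ of $K$ generate solutions on $[-\tau,\tau]$ with $L^\varrho_{t,x}$ norm $\lesssim1$.
\item[(P2)] Two weakly continuous distributional solutions $u_1,u_2\in L^\infty_tH^2\cap L^\varrho_{t,x}$ which agree at one time coincide.
\end{itemize}
For (P1), choose $\tau$ so that $\|e^{-it\Delta^2}v\|_{[-\tau,\tau]}\le\eta_0/2$ for all $v\in K$. For (P2), note that $H^2\subset L^q$ and that, by H\"older's inequality,
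\[
\|u_1-u_2\|_{L^q_{t,x}}\lesssim\big(\|u_1\|_{L^\varrho_{t,x}}+\|u_2\|_{L^\varrho_{t,x}}\big)^{p-1}\|u_1-u_2\|_{L^q_{t,x}}.
\]
The prefactor is small on short intervals.

\subsection*{The linearized operator}
Let $\Lambda=k+x\cdot\nabla$. In the space of real radial $\dot H^2$ functions, the first two eigenvalues of $\Delta^2v=\mu W^{p-1}v$ are $1$ and $p$, with eigenspaces $\R W$ and $\R\Lambda W$; see \cite{LW} or \cite[Proposition 1]{CFW}. Set
\[
L^-=\Delta^2-W^{p-1},\qquad L^+=\Delta^2-pW^{p-1}.
\]
Then $L^-\ge0$ with kernel $\R W$, while $L^+$ has kernel $\R\Lambda W$ and is nonnegative on a hyperplane.

\begin{lem}\label{eigen}
There exist $\nu>0$ and real radial Schwartz functions $y_1,y_2$ such that $L^+y_1=-\nu y_2$, $L^-y_2=\nu y_1$ and $\la L^+y_1,y_1\ra<0$.
\end{lem}

\begin{proof}
Let $X$ be the space of real radial $v\in\dot H^2\cap\dot H^{-2}$ with $\la v,W\ra=0$. By the Fredholm alternative, $b(v)=\la(L^-)^{-1}v,v\ra$ is well defined on $X$ and comparable to $\|v\|_{\dot H^{-2}}^2$. We minimize $\la L^+v,v\ra$ over $\{v\in X:b(v)\le1\}$.

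Since $N\ge13$, we have $|\Lambda W|\lesssim W\in L^{2N/(N+4)}\subset\dot H^{-2}$. Thus $v=\Lambda W+2W$ lies in $X$, and $\la L^+v,v\ra=4(1-p)\int W^{p+1}<0$. On the constraint set,
\[
\la L^+v,v\ra\ge\|\Delta v\|_{L^2}^2-C\|v\|_{L^2}^2\ge\|\Delta v\|_{L^2}^2-C'\|\Delta v\|_{L^2}.
\]
Hence the infimum is a negative number $-\nu^2$, and by weak lower semicontinuity it is attained at some $y_1$. By homogeneity, the form $\la L^+v,v\ra+\nu^2b(v)$ is nonnegative on $X$ and vanishes at $y_1$. Varying in the direction $L^-\phi$, with $\phi\in C_c^\infty$ radial, gives
\[
\la L^+y_1,L^-\phi\ra+\nu^2\la y_1,\phi\ra=0.
\]
So $y_2=-\nu^{-1}L^+y_1\in H^{-2}$ solves $L^-y_2=\nu y_1$. The two equations combine into
\[
y_1+iy_2=(\Delta^2-i\nu)^{-1}\big(W^{p-1}(py_1+iy_2)\big).
\]
The resolvent gains four derivatives in every polynomially weighted Sobolev space, and $W^{p-1}=C(1+|x|^2)^{-4}$ gains eight powers of decay. Iterating, we find that $y_1,y_2$ are Schwartz functions.
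\end{proof}

\subsection*{The logarithmic variable}
Write $u(x)=|x|^{-k}w(s)$ with $s=\log|x|$. A prime on a function of $s$ denotes $\partial_s$, and a dot denotes $\partial_t$. We have $\Delta^2u=|x|^{-k-4}Pw$, where
\[
P=(\partial_s^2-k^2)(\partial_s^2-(k+2)^2),
\]
and \eqref{eq} becomes
\begin{equation}\label{eqw}
ie^{4s}\dot w=Pw-f(w)=DE(w),\qquad E(w)=\frac12\|w\|^2-\int_\R F(w)\,ds.
\end{equation}
Here and below pairings are taken in $L^2(\R,ds)$, and $\|w\|^2=\la Pw,w\ra$. Up to the factor $|\mathbb S^{N-1}|$, $E(w)$ is the energy of $u$ and $\|w\|^2$ is $\|\Delta u\|_{L^2}^2$. The norm $\|\cdot\|$ is equivalent to that of $H^2(\R)$, so it controls the $L^\infty$ norm. The bubble $W_\lambda$ becomes $S(s-\log\lambda)$, where
\[
S(s)=W(0)(2\cosh s)^{-k}\simeq e^{-k|s|},
\]
and $\Lambda W$ becomes $S'$. We set
\[
m=\int_\R e^{4s}S^2ds,\qquad\kappa=W(0)\int_\R e^{-ks}S^pds,\qquad\Omega(g,h)=\la ie^{4s}g,h\ra.
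\]
The form $\Omega$ is antisymmetric. Since $S$ is even, changing variables in \eqref{Ctilde} gives
\begin{equation}\label{gamma}
\tilde C=\gamma^{-\frac1{k-4}},\qquad\gamma=\frac{(k-4)\kappa}{2m}.
\end{equation}

We keep the names $L^\pm,y_1,y_2$ in the new variable. Thus $L=P-f'(S)$ acts by $L(g_1+ig_2)=L^+g_1+iL^-g_2$, and $L^+y_1=-\nu e^{4s}y_2$, $L^-y_2=\nu e^{4s}y_1$. Put
\[
Y^\pm=y_1\mp iy_2,\qquad\cZ=\{iS,S',Y^+,Y^-\}.
\]
Then
\begin{equation}\label{modes}
L(iS)=LS'=0,\qquad\la g,LY^\pm\ra=\pm\nu\,\Omega(g,Y^\pm),\qquad\Omega(iS,S')=2m.
\end{equation}
In particular $iS$ and $S'$ are $\Omega$-orthogonal to $Y^\pm$. Moreover $\Omega(Y^+,Y^-)=-\frac2\nu\la L^+y_1,y_1\ra\ne0$, so the matrix of $\Omega$ on $\cZ$ is invertible. Every $z\in\cZ$ satisfies $|z|+|z'|\lesssim S$. Hence $e^{4s}z\in H^1(\R)$, because $k>4$.

We end with some pointwise bounds. Let $\cN(a,b)=f(a+b)-f(a)-f'(a)b$.

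\begin{lem}
For $a,b\in\mathbb C$, with $M_+=\max(|a|,|b|)$ and $M_-=\min(|a|,|b|)$,
\begin{gather}
|f'(a+b)-f'(a)|\lesssim\min(|b|^{p-1},|a|^{p-2}|b|),\qquad|\cN(a,b)|\lesssim\min(|b|^p,|a|^{p-2}|b|^2),\label{T1}\\
|f(a+b)-f(a)-f(b)|+|a|\,|f'(a+b)-f'(a)|\lesssim M_+^{p-1}M_-,\label{T2}\\
|a|\,|\cN(a,b)-f(b)|\lesssim M_+M_-^p.\label{T3}
\end{gather}
\end{lem}

\begin{proof}
The map $f'$ is homogeneous of degree $p-1\in(0,1)$ and smooth away from $0$. Distinguishing the cases $|b|\le|a|/2$ and $|b|>|a|/2$ gives the first bound in \eqref{T1}, and integrating it gives the second. Then \eqref{T2} follows, its first term being symmetric in $a$ and $b$. For \eqref{T3}, use \eqref{T1} if $|b|\le|a|$. Otherwise \eqref{T2} gives $|\cN(a,b)-f(b)|\lesssim|b|^{p-1}|a|+|a|^{p-1}|b|\lesssim|a|^{p-1}|b|$.
\end{proof}

\section{Modulation analysis}

Given real parameters $\sigma_j,\theta_j$, $j=1,2$, define
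\[
\lambda_j=e^{\sigma_j},\qquad\cT_jz=e^{i\theta_j}z(\cdot-\sigma_j),\qquad U_j=\cT_jS,\qquad U=U_1+U_2.
\]
The index $1$ refers to the large bubble. We also set
\[
\lambda=\lambda_2/\lambda_1,\qquad\theta=\theta_2-\theta_1-\tfrac\pi2,\qquad\delta=\lambda^{\frac{k+1}2},
\]
and
\[
\Omega_j(g,z)=\la ig,\cT_j(e^{4s}z)\ra=\lambda_j^{-4}\Omega(g,\cT_jz).
\]
We consider solutions $w=U+g$ of \eqref{eqw}, with $u\in C_tH^2(\R^N)$ and parameters of class $C^1$, such that
\begin{equation}\label{orth}
\Omega_j(g,iS)=\Omega_j(g,S')=0,\qquad j=1,2.
\end{equation}
The normalized unstable and stable components are $a_j^\pm=\Omega_j(g,Y^\pm)/(\lambda\delta)$. For a large number $R$, the bootstrap assumptions are
\begin{equation}\label{boot}
\lambda\le e^{-3R},\qquad|\sigma_1|\le1,\qquad|\theta|\le\lambda,\qquad\|g\|\le\delta,\qquad|a_j^\pm|\le2.
\end{equation}
The symbol $o(1)$ denotes a quantity bounded in absolute value by a function of $R$ and $N$ alone which tends to $0$ as $R\to\infty$, and $o(A)$ means $o(1)A$. For example, every positive power of $\lambda$ is $o(1)$.

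\begin{prop}\label{mod}
Assume \eqref{orth} and \eqref{boot} on a time interval, with $R$ large. Then
\begin{gather}
\xi:=\sum_j\lambda_j^4(|\dot\sigma_j|+|\dot\theta_j|)\lesssim\lambda^k,\label{m1}\\
2m\lambda_2^4\,\dot\lambda/\lambda=\kappa\lambda^k+O(\delta^2),\label{m2}\\
2m\lambda_2^4\,\dot\theta=-k\kappa\lambda^k\theta-\la\cN(U,g),U_2'\ra+o(\delta^2),\label{m3}\\
\lambda_j^4\,\dot a_j^\pm=\pm\nu a_j^\pm+o(1).\label{m4}
\end{gather}
\end{prop}

We first compute the interaction between the bubbles.

\begin{lem}\label{inter}
For all parameters with $\lambda\le1$, all $z\in\cZ$ and $j=1,2$,
\begin{equation}\label{i1}
\|DE(U)\|_{L^2}+\|(f'(U)-f'(U_j))\cT_jz\|_{L^2}\lesssim\lambda^{\frac k2+2}.
\end{equation}
Moreover $|\la DE(U),iU_1\ra|+|\la DE(U),U_1'\ra|\lesssim\lambda^k$, and
\begin{equation}\label{i2}
\begin{aligned}
\la DE(U),iU_2\ra&=\kappa\lambda^k\cos\theta+O(\lambda^{k+2}),\\
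\la DE(U),U_2'\ra&=-k\kappa\lambda^k\sin\theta+O(\lambda^{k+2}).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $M_+$ and $M_-$ be the larger and the smaller of $|U_1|,|U_2|$, and let $\bar\sigma=(\sigma_1+\sigma_2)/2$. Since $S\simeq e^{-k|s|}$,
\[
M_+M_-\lesssim\lambda^k,\qquad M_-\lesssim\lambda^{k/2}e^{-k|s-\bar\sigma|}.
\]
Therefore
\[
M_+^{p-1}M_-\lesssim\lambda^{\frac k2+2}e^{-(k-4)|s-\bar\sigma|},\qquad M_+M_-^p\lesssim\lambda^{k+2}e^{-4|s-\bar\sigma|}.
\]
As $DE(U)=f(U_1)+f(U_2)-f(U)$, the bound \eqref{i1} follows from \eqref{T2}.

Now let $\{j,l\}=\{1,2\}$ and $z\in\{iS,S'\}$. We have $DE(U)=(P-f'(U_j))U_l-\cN(U_j,U_l)$, and $P-f'(U_j)$ annihilates $\cT_jz$. So, by \eqref{T3},
\[
\la DE(U),\cT_jz\ra=-\la f(U_l),\cT_jz\ra+O(\lambda^{k+2}).
\]
For every real $s$, both $S(s)$ and $-S'(s)/k$ equal $W(0)e^{-ks}+O(e^{-(k+2)s})$, while $S^p\simeq e^{-(k+4)|s|}$. Hence the integrals of $S^p(s)$ against $S(s-\log\lambda)$ and against $-S'(s-\log\lambda)/k$ both equal $\kappa\lambda^k+O(\lambda^{k+2})$. Since $e^{i(\theta_2-\theta_1)}=ie^{i\theta}$, this gives \eqref{i2}. Reflecting $s$ gives the bound for $j=1$.
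\end{proof}

\begin{proof}[Proof of Proposition \ref{mod}]
The remainder satisfies
\begin{equation}\label{eqg}
ie^{4s}\dot g=Pg-f'(U)g-\cN(U,g)+DE(U)-ie^{4s}\dot U,
\end{equation}
where $\dot U_j=\cT_j(\dot\theta_jiS-\dot\sigma_jS')$. In particular $\|e^{4s}\dot U\|_{L^2}\lesssim\xi$. The phases of the bubbles are nearly orthogonal, so $|U|\simeq|U_1|+|U_2|$. Hence \eqref{T1} gives
\begin{equation}\label{quad}
|V|\,|\cN(U,g)|\lesssim|V|^{p-1}|g|^2\quad\text{whenever }|V|\lesssim|U_1|+|U_2|.
\end{equation}

Let $z\in\cZ$ and $Z=\cT_jz$. We may pair \eqref{eqg} with $Z$, because $u\in C^1_tH^{-2}(\R^N)$ and $Z$ corresponds to a $C^1$ curve in $H^2(\R^N)$. Using \eqref{i1}, we obtain
\begin{equation}\label{master}
\begin{aligned}
\lambda_j^4\frac d{dt}\Omega_j(g,z)+\Omega(\dot U,Z)={}&\la g,\cT_jLz\ra+\la DE(U),Z\ra-\la\cN(U,g),Z\ra\\
&+O\big((\xi+\lambda^{\frac k2+2})\delta\big).
\end{aligned}
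\end{equation}
By \eqref{quad}, $\la\cN(U,g),Z\ra=O(\delta^2)$.

Take first $z=iS$ or $z=S'$. Then the first term on each side of \eqref{master} vanishes, and $\Omega(\dot U_j,Z)$ equals $2m\lambda_j^4\dot\sigma_j$ or $2m\lambda_j^4\dot\theta_j$, respectively. Since $|U_2|\lesssim\lambda^ke^{-ks}$, the other bubble, $l\ne j$, contributes
\[
|\Omega(\dot U_l,Z)|\lesssim\xi\lambda_l^{-4}\int_\R e^{4s}|U_1||U_2|\,ds\lesssim\xi\lambda_l^{-4}\lambda^k=o(\xi).
\]
Adding the four equations and using Lemma \ref{inter}, we get $\xi\lesssim\lambda^k+o(\xi)$, which proves \eqref{m1}. The last term of \eqref{master} is therefore $o(\delta^2)$. For $j=2$ the contribution of the other bubble is $O(\lambda^{2k})=o(\delta^2)$. Also $\lambda_2^4(|\dot\sigma_1|+|\dot\theta_1|)\lesssim\lambda^{k+4}=o(\delta^2)$. Thus \eqref{i2} and $|\theta|\le\lambda$ give \eqref{m2} and \eqref{m3}.

For $z=Y^\pm$, it follows from \eqref{master}, \eqref{modes}, \eqref{i1} and \eqref{m1} that
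\[
\lambda_j^4\frac d{dt}\Omega_j(g,Y^\pm)=\pm\nu\,\Omega_j(g,Y^\pm)+O(\lambda^{\frac k2+2}).
\]
Divide by $\lambda\delta=\lambda^{\frac k2+\frac32}$. Since $\lambda_j^4|\dot\lambda|/\lambda\lesssim\lambda^{k-4}=o(1)$, we obtain \eqref{m4}.
\end{proof}

\section{Coercivity of the energy}

In this section $w=U+g$ satisfies \eqref{orth} and \eqref{boot}, with $R$ large.

\begin{prop}\label{energy}
There are $c,C>0$, depending only on $N$, such that
\[
c\|g\|^2-o(\delta^2)\le E(w)-2E(S)-\kappa\lambda^k\theta\le C\|g\|^2+o(\delta^2).
\]
\end{prop}

We begin with a single bubble.

\begin{lem}\label{coer}
There are $c,C>0$ such that, for all $h\in H^2(\R;\mathbb C)$,
\[
\la Lh,h\ra\ge c\|h\|^2-C\sum_{z\in\cZ}\Omega(h,z)^2.
\]
\end{lem}

\begin{proof}
Otherwise there are $h_n$ with $\|h_n\|=1$ and $\la Lh_n,h_n\ra+n\sum_z\Omega(h_n,z)^2\le1/n$. Let $h$ be a weak limit point. It is $\Omega$-orthogonal to $\cZ$. Since $f'(S)$ decays, $\la f'(S)h,h\ra\ge1\ge\|h\|^2$. Thus $h\ne0$ and $\la Lh,h\ra\le0$.

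Write $h=v_1+iv_2$ with $v_1,v_2$ real. By \eqref{modes}, $v_1$ belongs to $H=\{v:\la v,L^+y_1\ra=0\}$. The form of $L^+$ is negative at $y_1$ and nonnegative on a hyperplane, so it is nonnegative on $H$. As $L^-\ge0$, we get $\la L^+v_1,v_1\ra=\la L^-v_2,v_2\ra=0$. By the Cauchy--Schwarz inequality, $L^-v_2=0$ and $L^+v_1$ annihilates $H$. It also annihilates $y_1$, so $L^+v_1=0$. Hence $h$ is a real combination of $iS$ and $S'$. Now $\Omega(iS,S')\ne0$ forces $h=0$, a contradiction.
\end{proof}

Fix smooth real functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_2=1$ on $(-\infty,-2]$ and $\chi_1=1$ on $[-1,\infty)$. Set $\varphi_j(s)=\chi_j(s/R)$. These functions do not depend on time, and by \eqref{boot} we have $\varphi_j=1$ within distance $R-1$ of $\sigma_j$. The commutator $[P,\varphi_j]$ has order three, and its coefficients and their derivatives are $O(1/R)$. Therefore
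\begin{equation}\label{comm}
\|[P,\varphi_j]g\|_{H^{-1}}=o(\delta).
\end{equation}
Let $Q(h)=\|h\|^2-\la f'(U)h,h\ra$.

\begin{lem}\label{loc}
For $j=1,2$ we have $Q(\varphi_jg)\ge c\|\varphi_jg\|^2-o(\delta^2)$.
\end{lem}

\begin{proof}
On the support of $\varphi_j$ the other bubble is $o(1)$, so $f'(U)=f'(U_j)+o(1)$ there. For $z\in\cZ$ we have $\|(1-\varphi_j)\cT_j(e^{4s}z)\|_{L^2}=o(1)$. Hence, by \eqref{orth} and $|a_j^\pm|\le2$,
\[
\Omega_j(\varphi_jg,z)=\Omega_j(g,z)+o(\delta)=o(\delta).
\]
Apply Lemma \ref{coer} to $\cT_j^{-1}(\varphi_jg)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
The quantity $E(U)$ depends only on $(\lambda,\theta)$ and tends to $2E(S)$ as $\lambda\to0$. Moreover $\lambda\partial_\lambda E(U)=-\la DE(U),U_2'\ra$. Integrating \eqref{i2} gives
\[
E(U)=2E(S)+\kappa\lambda^k\sin\theta+O(\lambda^{k+2}).
\]
By \eqref{T1} and \eqref{i1}, $E(w)=E(U)+\frac12Q(g)+O(\lambda^{\frac k2+2}\delta+\delta^{p+1})$. Thus
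\[
E(w)-2E(S)-\kappa\lambda^k\theta=\tfrac12Q(g)+o(\delta^2),
\]
and the upper bound follows. By \eqref{comm}, $\|g\|^2=\sum_j\|\varphi_jg\|^2+o(\delta^2)$, and so $Q(g)=\sum_jQ(\varphi_jg)+o(\delta^2)$. Lemma \ref{loc} gives the lower bound.
\end{proof}

\section{Bootstrap procedure: proof of Theorem \ref{main}}

We first choose the initial data. Consider the $8\times8$ matrix with entries $\Omega_j(\cT_l\tilde z,z)$, where $j,l\in\{1,2\}$ and $z,\tilde z\in\cZ$. Its two diagonal blocks are the matrix of $\Omega$ on $\cZ$. When $\lambda\le e^{-3R}$ its other entries are $o(1)$, being scalar products of distant translates of fixed $L^2$ functions. So it has a bounded inverse, and so does its $4\times4$ submatrix with $z,\tilde z\in\{iS,S'\}$.

Let $\lambda_*=\frac12e^{-3R}$ and $B=[-1,1]^2$, and fix $\lambda^0\in(0,\lambda_*)$. At time $0$ take
\[
\sigma_1=0,\qquad\theta_1=-\tfrac\pi2,\qquad\sigma_2=\log\lambda^0,\qquad\theta_2=0.
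\]
For $\alpha\in B$ there is a unique real combination $g(0)$ of the eight functions $\cT_jz$ which satisfies \eqref{orth} and
\[
a^+:=(a_1^+,a_2^+)=\alpha,\qquad a_1^-=a_2^-=0.
\]
It is linear in $\alpha$ and its coefficients are $O(\lambda\delta)$. Let $w$ be the solution with $w(0)=U(0)+g(0)$. The corresponding $u(0)$ belongs to $H^2(\R^N)$.

Whenever \eqref{boot} holds, the Jacobian of \eqref{orth} with respect to the four parameters is the above submatrix, up to signs of columns and an error $O(\delta)$. By the implicit function theorem, the decomposition extends to nearby times and nearby $\alpha$, with parameters that are $C^1$ in $t$ and continuous in $(t,\alpha)$. While \eqref{boot} holds, $\lambda$ increases by \eqref{m2}. So the parameters have bounded derivatives, and $w$ stays within distance $o(1)$ of a compact set of functions $U$. By (P1), the solution and its decomposition can be continued as long as none of the bounds \eqref{boot} is saturated.

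The next lemma disposes of the quadratic term in \eqref{m3}.

\begin{lem}\label{mom}
Let $h=\varphi_2g$ and $J=\frac12\Omega(h,h')$. As long as \eqref{boot} holds, $|J|\lesssim\delta^2$ and
\[
\dot J\ge\la\cN(U,g),U_2'\ra-o(\delta^2).
\]
\end{lem}

\begin{proof}
The first bound holds because $e^{4s}\le1$ on the support of $\varphi:=\varphi_2$. Write \eqref{eqg} as
\[
ie^{4s}\dot g=Pg-G+r,\qquad G=f(U+g)-f(U),\qquad r=DE(U)-ie^{4s}\dot U.
\]
Here $|G|\lesssim|g|$, and $\|r\|_{L^2}=o(\delta)$ by \eqref{i1} and \eqref{m1}. An integration by parts gives $\dot J=\Omega(\dot h,h'+2h)$. Since $P$ has constant coefficients, $\la Ph,h'\ra=0$. Hence
\begin{equation}\label{Jdot}
\dot J=2\|h\|^2+\big\la\varphi(r-G)-[P,\varphi]g,\;h'+2h\big\ra.
\end{equation}

To justify this at our regularity, return to $\R^N$. There the equation reads $i\partial_tg=\Delta^2g+\Phi$ with $\Phi\in C_tL^{2N/(N+4)}$, and we convolve it with a radial mollifier. The identity holds for the regularized functions. In the variable $s$, the regularizations of $g$ and of $r-G$ converge in $C_tH^2$ and in $C_tL^{(p+1)/p}$. Since $H^1(\R)\subset L^{p+1}(\R)$, we can pass to the limit in the integrated form of \eqref{Jdot}.

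The terms containing $r$ and $[P,\varphi]g$ are $o(\delta^2)$, by \eqref{comm}. Also
\[
\la\varphi G,h\ra=\la f'(U)h,h\ra+O(\delta^{p+1}),\qquad\la\varphi G,h'\ra=\la\varphi^2G,g'\ra+o(\delta^2).
\]
Thus $\dot J=2Q(h)-\la\varphi^2G,g'\ra+o(\delta^2)$. Next, we have the identity
\[
G\cdot g'+\cN(U,g)\cdot U'=\partial_s\big(F(U+g)-F(U)-f(U)\cdot g\big),
\]
in which the expression in parentheses is $O(|g|^2)$. Integrating against $\varphi^2$ gives
\[
-\la\varphi^2G,g'\ra=\la\cN(U,g),\varphi^2U'\ra+o(\delta^2).
\]
Finally, $V=\varphi^2U'-U_2'=\varphi_2^2U_1'-\varphi_1^2U_2'$ is uniformly $o(1)$, and $|V|\lesssim|U_1|+|U_2|$. So $\la\cN(U,g),V\ra=o(\delta^2)$ by \eqref{quad}. Altogether,
\[
\dot J=2Q(h)+\la\cN(U,g),U_2'\ra+o(\delta^2),
\]
and $Q(h)\ge-o(\delta^2)$ by Lemma \ref{loc}.
\end{proof}

\begin{prop}\label{improve}
Let $R$ be large. On any interval $[0,t_1]$ where \eqref{boot} holds,
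\[
|\sigma_1|+|\theta_1+\tfrac\pi2|\lesssim\lambda^4,\qquad|a_j^-|\le1,\qquad\theta=o(\lambda),\qquad\|g\|=o(\delta).
\]
\end{prop}

\begin{proof}
By \eqref{m2}, $\dot\lambda\simeq\lambda^{k-3}$. Then \eqref{m1} gives $|\dot\sigma_1|+|\dot\theta_1|\lesssim\lambda^3\dot\lambda$, and the first bound follows by integration. The second holds because $a_j^-(0)=0$ and, by \eqref{m4}, $|a_j^-|$ decreases whenever it equals $1$.

Let $\beta=\lambda^k/(2m\lambda_2^4)$. Then $\beta\simeq\dot\lambda/\lambda$ and $\beta=o(1)$, and $|\dot\beta|\lesssim\beta^2$ by \eqref{m1}. When we differentiate $\lambda^k\theta$ using \eqref{m2} and \eqref{m3}, the leading terms cancel:
\[
\frac d{dt}(\lambda^k\theta)=-\beta\la\cN(U,g),U_2'\ra+o(\beta\delta^2).
\]
Lemma \ref{mom} therefore yields
\[
\frac d{dt}\big(\lambda^k\theta+\beta J\big)\ge-o(\beta\delta^2)=-o(1)\frac d{dt}\delta^2.
\]
Since $\theta(0)=0$, $\beta J=o(\delta^2)$ and $\delta$ is increasing, integration gives
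\begin{equation}\label{lower}
\lambda^k\theta\ge-o(\delta^2).
\end{equation}
At time $0$ we have $\theta=0$ and $\|g\|=o(\delta)$, so Proposition \ref{energy} gives $E(w)-2E(S)=o(\delta(0)^2)$. By conservation of energy and the same proposition at time $t$,
\[
\kappa\lambda^k\theta+c\|g\|^2\le o(\delta^2).
\]
Together with \eqref{lower}, this shows that $\lambda^k\theta$ and $\|g\|^2$ are both $o(\delta^2)=o(\lambda^{k+1})$.
\end{proof}

We now fix $R$ so large that the bounds of Proposition \ref{improve} are strictly stronger than those in \eqref{boot}, and that the error in \eqref{m4} is at most $\nu/2$. Only the unstable modes remain.

\begin{prop}\label{shoot}
For every $\lambda^0\in(0,\lambda_*)$ there is $\alpha\in B$ such that the solution exists and satisfies \eqref{boot} until a finite time at which $\lambda=\lambda_*$.
\end{prop}

\begin{proof}
Let $\tau(\alpha)$ be the first time at which $\lambda=\lambda_*$ or $a^+\in\partial B$. By Proposition \ref{improve}, no bound in \eqref{boot} is saturated up to that time, so the solution and \eqref{boot} persist slightly beyond it. The time is finite because $\dot\lambda\gtrsim(\lambda^0)^{k-3}$.

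Suppose that $\lambda(\tau(\alpha))<\lambda_*$ for every $\alpha\in B$. Then $a^+(\tau(\alpha))\in\partial B$. By \eqref{m4}, $|a_j^+|$ has a positive derivative whenever it equals $1$, so $a^+$ lies outside $B$ immediately after $\tau(\alpha)$. By continuous dependence, $\tau$ is continuous on $B$. Hence $\alpha\mapsto a^+(\tau(\alpha))$ is a continuous map from $B$ to $\partial B$ which fixes $\partial B$. This contradicts Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{shoot} to a sequence $\lambda^0_n\to0$. Translate each solution in time so that $\lambda=\lambda_*$ at $t=0$. We obtain solutions $u_n$ of \eqref{eq} on intervals $[t_n,0]$, with $\lambda(t_n)=\lambda_n^0$. We omit the index $n$ on the parameters.

By \eqref{m2} and $\lambda_2=\lambda(1+O(\lambda^4))$, with $\gamma$ as in \eqref{gamma},
\begin{equation}\label{rate}
\frac d{dt}\lambda^{4-k}=-\gamma\big(1+O(\lambda)\big).
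\end{equation}
In particular $\lambda(t)^{4-k}-\lambda_*^{4-k}\simeq|t|$. Thus $t_n\to-\infty$ and $\lambda(t)\lesssim(1+|t|)^{-1/(k-4)}$. Inserting this in \eqref{rate}, we find
\[
\big|\lambda(t)^{4-k}-\gamma|t|\big|\le\lambda_*^{4-k}+C\int_0^{|t|}(1+t')^{-\frac1{k-4}}dt'.
\]
The right-hand side does not depend on $n$ and is negligible compared with $|t|$ as $t\to-\infty$. So $\lambda(t)/(\tilde C|t|^{-1/(k-4)})\to1$ uniformly in $n$. By Proposition \ref{improve}, there is a function $\epsilon$, independent of $n$ and tending to $0$ at $-\infty$, such that
\begin{equation}\label{final}
\big\|u_n(t)-\big(-iW+W_{\tilde C|t|^{-2/(N-12)}}\big)\big\|_{\dot H^2}\le\epsilon(t)\qquad\text{for }t_n\le t<0.
\end{equation}

The data $u_n(t_n)$ are bounded in $L^2(\R^N)$. By conservation of mass and \eqref{boot}, $u_n$ is bounded in $L^\infty_tH^2$, and so $\partial_tu_n$ is bounded in $L^\infty_tH^{-2}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^2$ for every $t\le0$, with $u$ radial and weakly continuous. Rellich's theorem gives $f(u_n(t))\to f(u(t))$ in $L^1_{\rm loc}$, so $u$ solves \eqref{eq} in the sense of distributions.

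On a compact interval $I\subset(-\infty,0]$, the scales $\lambda$ are bounded below uniformly in $n$. Hence $u_n(t)$ stays within distance $\eta$ of a fixed compact subset of $\dot H^2$. By (P1), the sequence $u_n$ is bounded in $L^\varrho(I\times\R^N)$, and so $u$ belongs to this space. By (P2), near each time $t$ the function $u$ coincides with the solution generated by $u(t)\in H^2$. Therefore $u\in C((-\infty,0];H^2)$ is a solution of \eqref{eq}. It satisfies \eqref{final} for all $t<0$, by weak lower semicontinuity of the norm. This proves the theorem with $T_0=0$.
\end{proof}

\end{document}
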